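\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=1.25in, vmargin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Des{\operatorname{Des}}
\newcommand\comaj{\operatorname{comaj}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\bone{\mathbf{1}}
\newcommand\bn{\mathbf{n}}

\begin{document}

\title{The coefficients of $q$-chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajo, Beck, and Vindas-Mel\'endez proved that the $q$-enumerator $\chi_G^\lambda(q,n)$ of the proper $n$-colorings of a vertex-weighted graph is a polynomial in $[n]_q$ over $\QQ(q)$. We sharpen this to a positivity theorem, with a combinatorial formula for every coefficient. For unit weights it shows that the $q$-chromatic polynomial is strongly alternating, which answers one of their questions. We also prove their conjecture that the leading coefficient distinguishes trees for a class of full exponential growth rate: at least $\alpha^{d-o(d)}$ trees on $d$ vertices, where $\alpha$ is Otter's constant, are determined among all graphs by this one coefficient.
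\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $d\ge1$ vertices and let $\lambda\in\ZZ_{>0}^V$. Bajo, Beck, and Vindas-Mel\'endez~\cite{BBV} refined the chromatic polynomial of $G$ to
\[
\chi_G^\lambda(q,n) \ := \sum_{\substack{c\,:\,V\to\{1,\dots,n\}\\ \text{proper}}} q^{\sum_{v\in V}\lambda_v c(v)} .
\]
The case $\lambda=\bone:=(1,\dots,1)$ is due to Loebl~\cite{Loebl}; it is the principal evaluation of Stanley's chromatic symmetric function $X_G$~\cite{Stanley95}. Write $[n]_q:=\frac{1-q^n}{1-q}$, $\Lambda_W:=\sum_{v\in W}\lambda_v$, and $\Lambda:=\Lambda_V$.

The main theorem of~\cite{BBV}, which rests on Chapoton's $q$-Ehrhart theory~\cite{Chapoton}, states that $\chi_G^\lambda(q,n)=\widetilde\chi_G^\lambda(q,[n]_q)$ for a unique $\widetilde\chi_G^\lambda(q,x)\in\QQ(q)[x]$, the \emph{$q$-chromatic polynomial}. It is also shown there that $[\Lambda]_q!$ clears all denominators. Our first theorem describes the numerators.

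\begin{theorem}\label{thm:positive}
There are polynomials $\beta_S(q)$ with nonnegative integer coefficients such that, for all $n\geq 1$,
\[
[\Lambda]_q!\ \chi_G^\lambda(q,n) \ = \ q^\Lambda\sum_{\varnothing\ne S\subseteq V}(-1)^{d-|S|}\,\beta_S(q)\prod_{v\in S}[\lambda_v n]_q \, .
\]
Moreover, $\beta_S\neq0$ if and only if $S$ meets every component of $G$.
\end{theorem}

Theorem~\ref{thm:formula} below says what $\beta_S(q)$ counts. Since $[kn]_q=\sum_{i=1}^k\binom ki(q-1)^{i-1}[n]_q^i$, Theorem~\ref{thm:positive} contains both results just quoted. It also answers \cite[Section~6, Question~(3)]{BBV} affirmatively:

\begin{corollary}\label{cor:alternating}
For every graph $G$ on $d$ vertices, the coefficient of $x^j$ in $[d]_q!\,\widetilde\chi_G^\bone(q,x)$ is $(-1)^{d-j}$ times a polynomial in $q$ with nonnegative integer coefficients.
\end{corollary}

\begin{example}\label{ex:paths}
Let $P_k$ be the path on $k$ vertices. Then
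\begin{align*}
[3]_q!\ \widetilde\chi^\bone_{P_3}(q,x) \ &= \ q^3\big((4+q+q^2)\,x^3-(7+4q+q^2)\,x^2+(3+3q)\,x\big),\\
[3]_q!\ \chi^{(1,2)}_{P_2}(q,n) \ &= \ q^3\big((2+q)[n]_q[2n]_q-(1+q)[n]_q-(1+q)[2n]_q\big).
\end{align*}
As a polynomial in $[n]_q$, the second expression has leading coefficient $q^5+q^4-2q^3$. So Corollary~\ref{cor:alternating} does not extend verbatim to general weights.
\end{example}

Our second theorem concerns the leading coefficient $c_G(q)$ of $\widetilde\chi^\bone_G(q,x)$, which carries the same information as $X_G(q,q^2,\dots)$. Conjecture~1 of~\cite{BBV} asserts that $c_T(q)$ distinguishes trees. This would settle Stanley's question whether $X_T$ does so; Loehr and Warrington~\cite{LW} have a related conjecture. In~\cite{BBV} the conjecture is confirmed for stars and for trees with at most $17$ vertices. Later, Beck, Braun, and Cornejo~\cite{BBC} expressed $c_G(q)$ through permutation statistics and showed that exponentially large weights $\lambda$ separate all graphs. Bingham et al.~\cite{Bingham} reconstructed two families of caterpillars, each of polynomial growth, from a refined principal evaluation. More is known for $X_T$ itself: it distinguishes, for instance, spiders~\cite{MMW} and the roughly $2^{d-4}$ caterpillars~\cite{LS}; see~\cite{OT} for a current list.

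By Otter's theorem~\cite{Otter}, the numbers of unlabeled trees and rooted trees on $d$ vertices are asymptotic to constant multiples of $\alpha^d d^{-5/2}$ and $\alpha^d d^{-3/2}$, where $\alpha=2.9557\ldots$. We reach this growth rate. Call a tree $T$ \emph{determined} if every graph $G$ with $c_G(q)=c_T(q)$ is isomorphic to~$T$.

\begin{theorem}\label{thm:trees}
There is an $\varepsilon>0$ such that, for all large $d$, at least $\alpha^{\,d-d^{1-\varepsilon}}$ pairwise non-isomorphic trees on $d$ vertices are determined.
\end{theorem}

We know of no earlier exponential lower bound for $c_T(q)$, and of no earlier bound with base $\alpha$ even for $X_T$ (for which Remark~\ref{rem:csf} gives more). Our trees form a vanishing proportion of all trees, and the conjecture itself remains open.

Section~\ref{sec:coefficients} proves Theorem~\ref{thm:positive}. In Section~\ref{sec:rooted} we attach a polynomial to a rooted tree and read its top coefficients from the poles of $c_T(q)$. In Section~\ref{sec:roots} we turn these coefficients into power sums with one term for each large branch. There are fewer power sums than branches, so in Section~\ref{sec:tags} we equip the branches with small tags that make the solution unique. This yields Theorem~\ref{thm:trees}.

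\section{The Structure of the Coefficients}\label{sec:coefficients}

An acyclic orientation $\rho$ of $G$ defines a poset $\Pi_\rho$ on $V$, in which $u\preceq v$ if there is a directed path from $u$ to $v$. Fix a natural labeling of each $\Pi_\rho$. For $\varnothing\neq S\subseteq V$ with $|S|=j$, let $\mathcal L(G,S)$ consist of the pairs $(\rho,\sigma)$ such that all sources of $\rho$ lie in $S$ and $\sigma=(s_1,\dots,s_j)$ is a linear extension of the subposet of $\Pi_\rho$ induced on $S$. Let $\Des(\sigma)$ be the set of $i$ for which $s_i$ has a larger label than $s_{i+1}$, and put
\[
V_i:=\{v\in V:\ v\succeq s_h\text{ for some }h\ge i\},\qquad
\mu_i:=\Lambda_{V_i},\qquad
\comaj(\rho,\sigma):=\sum_{i\in\Des(\sigma)}\mu_{i+1}.
\]

\begin{theorem}\label{thm:formula}
We have $\chi_G^\lambda(q,n)=q^\Lambda\sum_{S\neq\varnothing}(-1)^{d-|S|}\,b_S(q)\prod_{v\in S}[\lambda_vn]_q$, where
\[
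b_S(q) \ := \sum_{(\rho,\sigma)\in\mathcal L(G,S)}\frac{q^{\comaj(\rho,\sigma)}}{[\mu_1]_q\,[\mu_2]_q\cdots[\mu_{|S|}]_q}\, .
\]
\end{theorem}

\begin{example}
Let $G=P_3$ and $\lambda=\bone$, and let $S$ consist of the two leaves. Each of the two directed paths contributes $1/[3]_q$. The orientation towards the middle vertex has two linear extensions, which together contribute $(1+q^2)/([3]_q[2]_q)$. Hence $[3]_q!\,b_S=3+2q+q^2$. The other two sets of size $2$ give $2+q$ each, in agreement with Example~\ref{ex:paths}.
\end{example}

For $A\subseteq E$, let $P(A)$ be the partition of $V$ into the components of $(V,A)$, and let $\epsilon(A):=(-1)^{d+|A|+|P(A)|}$. Call $A$ \emph{$S$-anchored} if every block of $P(A)$ meets~$S$.

\begin{lemma}\label{lem:gz}
The number of acyclic orientations of $G$ whose sources all lie in $S$ is the sum of $\epsilon(A)$ over all $S$-anchored $A\subseteq E$.
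\end{lemma}

\begin{proof}
Add a vertex $v_0$ adjacent to the vertices of $S$. We are counting the acyclic orientations of the new graph with unique source $v_0$. By a theorem of Greene and Zaslavsky \cite[Theorem~7.3]{GZ}, their number is $(-1)^d\sum(-1)^{|A'|}$, summed over the connected spanning edge sets $A'$ of the new graph. Such a set consists of an $S$-anchored $A\subseteq E$ together with, for each block of $P(A)$, a nonempty set of edges from $v_0$ to that block. Summing over the latter gives a factor $-1$ per block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Here and below, let
\[
a_s \ := \ \frac1{1-q^s}\, .
\]
Inclusion--exclusion over monochromatic edges gives
\[
\chi_G^\lambda(q,n) \ = \ q^\Lambda\sum_{A\subseteq E}(-1)^{|A|}\prod_{C\in P(A)}\big(1-q^{n\Lambda_C}\big)\,a_{\Lambda_C}\, .
\]
With $y_v:=1-q^{n\lambda_v}=(1-q)[\lambda_vn]_q$ we have $1-q^{n\Lambda_C}=\sum_{\varnothing\ne S\subseteq C}(-1)^{|S|-1}\prod_{v\in S}y_v$. After expanding, it therefore suffices to prove
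\begin{equation}\label{eq:bS}
\frac{b_S(q)}{(1-q)^{|S|}} \ = \sum_{A\ S\text{-anchored}}\epsilon(A)\prod_{C\in P(A)}a_{\Lambda_C}\, .
\end{equation}

For $c:V\to\ZZ_{\ge0}$, let $E_c$ be its set of monochromatic edges. The product in~\eqref{eq:bS} is the sum of $q^{\lambda\cdot c}$ over all $c$ with $A\subseteq E_c$. By Lemma~\ref{lem:gz}, the right side of~\eqref{eq:bS} thus contains $q^{\lambda\cdot c}$ once for each acyclic orientation of $(V,E_c)$ with all sources in $S$. Orient the remaining edges towards the larger color. The right side becomes $\sum q^{\lambda\cdot c}$, taken over the pairs $(\rho,c)$ with $\rho$ an acyclic orientation of $G$ and
\begin{itemize}
\item[(i)] $c$ is order preserving on $\Pi_\rho$, and each $v\notin S$ has an in-neighbor of the same color.
\end{itemize}
We claim that (i) is equivalent to
\begin{itemize}
\item[(ii)] all sources of $\rho$ lie in $S$, the restriction $c|_S$ is order preserving, and $c(v)=\max\{c(s):s\in S,\ s\preceq v\}$ for all $v$.
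\end{itemize}
Given (i), we can walk backwards from any $v$ along monochromatic edges until we reach $S$, which gives (ii). Given (ii), $c$ is order preserving, and for $v\notin S$ a directed path to $v$ from a maximizing $s$ is monochromatic, which gives (i).

So for fixed $\rho$ we are summing over all order-preserving maps $S\to\ZZ_{\ge0}$. By the fundamental lemma of $P$-partitions~\cite{Stanley72}, each such map satisfies
\[
0\le c(s_1)\le\dots\le c(s_j),\qquad c(s_i)<c(s_{i+1})\ \text{ for } i\in\Des(\sigma),
\]
for exactly one linear extension $\sigma$. In that case, setting $c(s_0):=0$, condition (ii) gives $\lambda\cdot c=\sum_i\mu_i\,(c(s_i)-c(s_{i-1}))$. Hence $(\rho,\sigma)$ contributes $q^{\comaj(\rho,\sigma)}a_{\mu_1}\cdots a_{\mu_j}$, and~\eqref{eq:bS} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Since $s_i\in V_i\setminus V_{i+1}$, we have $\Lambda=\mu_1>\dots>\mu_j\ge1$. Thus each summand of $\beta_S:=[\Lambda]_q!\,b_S$ is a power of $q$ times a product of $q$-integers. Every acyclic orientation has a source in each component. Conversely, a connected graph has an acyclic orientation with any prescribed unique source (order the vertices by a breadth-first search). This proves the last assertion.
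\end{proof}

\begin{remark}
Corollary~\ref{cor:alternating} cannot be proved one order polytope at a time, even for $q=1$. The poset with one element below four incomparable ones has strict order polynomial $\frac{n^5}5-\frac{n^4}2+\frac{n^3}3-\frac n{30}$, whose linear term has the wrong sign. Other ways of combining the Greene--Zaslavsky theorem with compatible colorings were found by Bernardi and Nadeau~\cite{BN}.
\end{remark}

\begin{remark}
These formulas also bear on Questions (1), (2), and (5) of~\cite{BBV}. Applying Whitney's broken-circuit theorem~\cite{Whitney} to each block in~\eqref{eq:bS} gives
\[
b_S(q) \ = \ \sum_A\frac{(1-q)^{|S|-|P(A)|}}{\prod_{C\in P(A)}[\Lambda_C]_q}\, ,
\]
summed over the $S$-anchored sets containing no broken circuit. For $\lambda=\bone$ and $d\geq2$, the second coefficient is $-q^d\sum_v b_{V\setminus v}(q)$, where $b_{V\setminus v}(1)=\frac12\deg v$. The linear coefficient is $(-1)^{d-1}d\,q^d/[d]_q$ times the number of acyclic orientations with a prescribed unique source.
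\end{remark}

\section{The Leading Coefficient and Rooted Trees}\label{sec:rooted}

From now on $\lambda=\bone$. Taking $S=V$ in~\eqref{eq:bS}, we recover a formula of~\cite{BBV}:
\[
c_G(q)=q^d\,b_V(q)=(q-q^2)^d\,U_G,\qquad\text{where}\qquad U_G:=\sum_{A\subseteq E}\epsilon(A)\prod_{C\in P(A)}a_{|C|}\, .
\]
Note that $U_G$ is multiplicative over components, and that $\epsilon(A)=1$ in a forest.

\begin{lemma}\label{lem:basic}
If $T$ is a tree and $c_G=c_T$, then $G$ is a tree with as many vertices, and as many pairs of adjacent edges, as~$T$.
\end{lemma}

\begin{proof}
Since $b_V(0)>0$, the number $d$ of vertices is the order of $c_G$ at $q=0$. For $d\ge2$, the function $U_T$ has a pole at the primitive $d$th roots of unity, whereas $U_G$ has none there if $G$ is disconnected. The expansion $(1-q)^dU_G=1+\frac12|E|(1-q)+O((1-q)^2)$ determines $|E|$, so $G$ is a tree. For a tree with $p$ pairs of adjacent edges, the coefficient of $(1-q)^2$ is $(\frac13-\frac14)p$ plus a function of~$d$.
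\end{proof}

Let $B$ be a rooted tree, and let its \emph{size} $|B|$ be its number of vertices. A \emph{fringe subtree} of $B$ consists of a non-root vertex and all its descendants; it is a \emph{branch} if that vertex is a child of the root. Any tree of size $d$ can be rooted at a \emph{centroid}, so that all branches have size at most $d/2$. Writing $C_0$ for the block containing the root, define the monic polynomials
\[
f_B(z):=\sum_{A\subseteq E(B)}z^{|C_0|}\prod_{C\in P(A)\setminus\{C_0\}}a_{|C|}=:\sum_{i=0}^{|B|-1}f_{B,i}\,z^{|B|-i},\qquad g_B(z):=f_B(z)+U_B\, .
\]
Directly from the definitions,
\begin{equation}\label{eq:recursion}
f_B=z\prod_{\text{branches }Y}g_Y\qquad\text{and}\qquad U_B=\sum_i f_{B,i}\,a_{|B|-i}\, .
\end{equation}
Iterating the first identity gives $f_B=z^{|B|}\prod g_Y/f_Y$, with $Y$ running over all fringe subtrees. We define $\pi_i(B)\in\QQ(q)$ by
\begin{equation}\label{eq:log}
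\sum_{i\ge1}\pi_i(B)\,z^{-i} \ := \ \log\frac{f_B}{z^{|B|}} \ = \sum_{\text{fringe subtrees }Y}\log\Big(1+\frac{U_Y}{f_Y}\Big).
\end{equation}
The summand for $Y$ starts with $U_Y z^{-|Y|}$.

Give $a_s$ the \emph{weight} $s$. Then $f_{B,i}$ is a sum of monomials of weight $i$, in those $a_s$ for which $s$ is at most the largest branch size. In each summand of~\eqref{eq:log}, the coefficient of $z^{-i}$ is $\frac1i$ times an integer combination of monomials of weight~$i$. To clear denominators we use
\[
\Delta_{i,m} \ := \ \prod_{s=1}^m(1-q^s)^{\lfloor i/s\rfloor}.
\]
Multiplying a monomial of weight at most $i$ in $a_1,\dots,a_m$ by $\Delta_{i,m}$ gives a product of binomials $1-q^s$, of total degree at most $i\min(i,m)$.

Up to normalization, $f_B$ is a specialization of the rooted $U$-polynomial of Aliste-Prieto, de Mier, and Zamora~\cite{AMZ2}. The next proof follows their unique-factorization strategy; Eisenstein's criterion was used for a similar purpose in~\cite{LW}.

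\begin{lemma}\label{lem:irreducible}
The polynomial $g_B$ is irreducible over $\QQ(q)$, and each of $f_B$ and $g_B$ determines the rooted tree~$B$.
\end{lemma}

\begin{proof}
At the $|B|$th cyclotomic polynomial, $U_B$ has a simple pole and the coefficients of $f_B$ are regular. So $z^{|B|}g_B(1/z)/U_B$ is an Eisenstein polynomial at this prime of $\QQ[q]$. Now $g_B$ determines $f_B=g_B-g_B(0)$, and by~\eqref{eq:recursion} the factorization of $f_B$ determines the polynomials $g_Y$ of the branches. Induction on $|B|$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:top}
Let $T$ and $T'$ be rooted trees of size $d$ with $U_T=U_{T'}$, all of whose branches have size at most $m\le d/2$. Then $f_{T,i}=f_{T',i}$ whenever $i<d/2$ and $i\min(i,m)<\varphi(d-i)$, where $\varphi$ is Euler's function.
\end{lemma}

\begin{proof}
By~\eqref{eq:recursion}, $\sum_l(f_{T,l}-f_{T',l})\,a_{d-l}=0$. Since $d-i>d/2$, at a primitive $(d-i)$th root of unity all $f_{T,l}$ and $f_{T',l}$ are regular, and $a_{d-l}$ has a pole only for $l=i$. So the polynomial $\Delta_{i,m}(f_{T,i}-f_{T',i})$, of degree at most $i\min(i,m)$, has at least $\varphi(d-i)$ zeros.
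\end{proof}

Let $2\le m\le d^{1/100}$ and $r:=\lfloor (d-1)/m\rfloor$. An \emph{$m$-bouquet} is a rooted tree of size $d$ with $r$ branches of size $m$. Its other branches have fewer than $m$ vertices in total.

\begin{lemma}\label{lem:bouquet}
Let $d$ be large, let $T$ be an $m$-bouquet, and let $T'$ be a tree with $c_{T'}=c_T$, rooted at a centroid. Then $T'$ is an $m$-bouquet, and $f_{T,i}=f_{T',i}$ for all $i\le d^{0.9}$.
\end{lemma}

\begin{proof}
We use that $\varphi(n)\ge n^{0.95}$ for large $n$. Lemma~\ref{lem:top}, with $\lfloor d/2\rfloor$ as the bound on branch sizes, gives $f_{T,i}=f_{T',i}$ for $i\le d^{1/3}$. Up to a polynomial in $a_1,\dots,a_{i-1}$, the coefficient $f_{T,i}$ is $a_i$ times the number of fringe subtrees of size $i$. This number is therefore determined by the residue at a primitive $i$th root of unity. So $T'$ has $r$ fringe subtrees of size $m$ and none with size in $(m,d^{1/3}]$. These $r$ subtrees are disjoint, and each is joined by one edge, its \emph{stem}, to a core of at most $m$ vertices.

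Suppose $T'$ has a fringe subtree $Y$ with $d^{1/3}<|Y|\le d/2$. Then $r_1\ge d^{1/3}/m-1$ stems have both ends in $Y$, and $r_2\ge d/(2m)-1$ stems have no end in $Y$. An edge inside one of the $r$ subtrees is adjacent to fewer than $m$ edges, and the core has fewer than $m$ edges. So the number of pairs of adjacent edges in $T'$ is at most
\[
\binom r2-r_1r_2+2dm \ < \ \binom r2 .
\]
As $T$ has at least $\binom r2$ such pairs, this contradicts Lemma~\ref{lem:basic}. Hence no fringe subtree of $T'$ has size greater than $m$, and those of size $m$ are branches. A second application of Lemma~\ref{lem:top} gives the last assertion.
\end{proof}

\begin{remark}\label{rem:csf}
If the $a_s$ are replaced by independent variables, then $U_T$ is equivalent to $X_T$ \cite[Theorem~2.5]{Stanley95}, and a short argument goes a long way. Let the rooted tree $T$ have a unique largest branch $B$, of size $m<d/3$. Let $T'$ be a tree with $X_{T'}=X_T$, rooted at a centroid. The coefficients of $a_sa_{d-s}$ show that $T'$ also has a unique largest branch $B'$, of size $m$. The coefficients of $a_s$ for $s>m$ show that $\deg(f_T-f_{T'})\le m$.

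Write $f_T=g_BR$ and $f_{T'}=g_{B'}R'$. Extracting the coefficient of $a_m$ gives $\deg(R-R')\le m$. So $(g_B-g_{B'})R$ has degree at most $2m<\deg R$, which forces $g_B=g_{B'}$. Then $zg_B$ divides $f_T-f_{T'}$, whence $f_T=f_{T'}$ and $T\cong T'$. Counting trees with four branches of distinct sizes in $(0.2d,0.3d)$ by Otter's theorem, we see that $X_T$ singles out a proportion of order at least $d^{-1/2}$ of all trees. For $c_T(q)$ this extraction of coefficients is not available.
\end{remark}

\section{Power Sums at a Root of Unity}\label{sec:roots}

Let $m\ge2$ and let $\zeta\in\CC$ be a primitive $m$th root of unity. We embed $\QQ(q)$ in $\CC((t))$ by $q=\zeta(1+t^m/m)$. Then $t^ma_m\equiv-1$ and $a_s\equiv a_s(\zeta)$ modulo $t^m$ for $s<m$. For a rooted tree $B$ of size $m$, it follows that
\begin{equation}\label{eq:local}
\Psi_B(u):=t^m g_B(u/t) \ \equiv \ u^m-1+\sum_{i=1}^{m-1}f_{B,i}(\zeta)\,t^iu^{m-i}\pmod{t^m}.
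\end{equation}
By Hensel's lemma, $\Psi_B$ has a unique zero $u_B(t)\in1+t\,\CC[[t]]$. The coefficients of $g_B$ are series in $t^m$, so the zeros of $g_B$ are the $m$ series $u_B(\eta t)/(\eta t)$ with $\eta^m=1$.

\begin{lemma}\label{lem:series}
Let $B$ and $B'$ be rooted trees of size $m$.
\begin{enumerate}
\item If $1\le l<m$ and $\pi_i(B)(\zeta)=\pi_i(B')(\zeta)$ for all $i<l$, then
\[
u_B-u_{B'} \ = \ -\tfrac1m\big(\pi_l(B)-\pi_l(B')\big)(\zeta)\;t^l+O(t^{l+1}).
\]
\item If $B\not\cong B'$, then $u_B\ne u_{B'}$, and the lowest term $\delta t^e$ of $u_B-u_{B'}$ satisfies $e\le3m^3$ and $\big|\log|\delta|\big|=O(m^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p:=(\pi_l(B)-\pi_l(B'))(\zeta)$. Exponentiating~\eqref{eq:log} shows that $(f_{B,i}-f_{B',i})(\zeta)$ is $0$ for $i<l$ and $p$ for $i=l$. So $\Psi_B(u_{B'})=pt^l+O(t^{l+1})$ by~\eqref{eq:local}. On the other hand, $\Psi_B(u_{B'})=(u_{B'}-u_B)(m+O(t))$.

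(2) By Lemma~\ref{lem:irreducible}, the resultant
\[
\operatorname{Res}(g_B,g_{B'}) \ = \ \prod_{\eta,\eta'}\Big(\frac{u_B(\eta t)}{\eta t}-\frac{u_{B'}(\eta't)}{\eta't}\Big)
\]
is nonzero, so $u_B\neq u_{B'}$. Its lowest term has degree $me-m^2$ and a coefficient of modulus $m^m|\delta|^m$.

Let $\Delta:=\Delta_{m,m}$, and call the sum of the absolute values of the coefficients of a polynomial its \emph{length}. Both $\Delta g_B$ and $\Delta g_{B'}$ lie in $\ZZ[q,z]$, with $q$-degree at most $m^2$ and length at most $2^{m^2+m}$. By Sylvester's determinant, the resultant is $R/\Delta^{2m}$, where both $R$ and $\Delta^{2m}$ are nonzero elements of $\ZZ[q]$ of degree at most $2m^3$ and length at most $2^{4m^3}$.

The lowest term in $t$ of any such polynomial is $\gamma\,(t^m/m)^\nu$, where $\nu\le2m^3$ and $0\neq\gamma\in\ZZ[\zeta]$, and all conjugates of $\gamma$ have modulus at most $2^{6m^3}$. The product of these conjugates is a nonzero integer, so $|\gamma|\ge2^{-6m^4}$. We conclude that $me-m^2\le2m^4$ and $\big|\log(m^m|\delta|^m)\big|=O(m^4)$.
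\end{proof}

\begin{lemma}\label{lem:powersums}
In the setting of Lemma~\ref{lem:bouquet}, let $B_1,\dots,B_r$ and $B_1',\dots,B_r'$ be the branches of size $m$ of $T$ and $T'$, and let $M:=\lfloor d^{0.8}\rfloor$. For all $s\ge0$ and $u_0\in\CC[[t]]$,
\[
\sum_{i=1}^r(u_{B_i}-u_0)^s \ \equiv \ \sum_{i=1}^r(u_{B_i'}-u_0)^s\pmod{t^M}.
\]
\end{lemma}

\begin{proof}
By the binomial theorem we may take $u_0=0$. The Chinese remainder theorem gives $\Phi\in\QQ[u]$, of degree less than $(m+1)M\le d^{0.9}$, with
\[
\Phi\equiv u^s \bmod (u-1)^M\qquad\text{and}\qquad \Phi\equiv0\bmod(u+u^2+\dots+u^m)^M.
\]
Consider $\sum\Phi(t\xi)$, where $\xi$ runs through the zeros of $f_T$ in an algebraic closure of $\CC((t))$. By Lemma~\ref{lem:bouquet} and Newton's identities, $f_{T'}$ gives the same sum.

If $\xi=0$, or if $\xi$ comes from a branch of size less than $m$, then $\xi$ is integral over $\CC[[t]]$, so $\Phi(t\xi)$ has $t$-adic order at least $M$. A branch $B$ of size $m$ gives $t\xi=\eta^{-1}u_B(\eta t)\equiv\eta^{-1}\bmod t$. Modulo $t^M$, the value $\Phi(t\xi)$ is then $u_B^s$ if $\eta=1$ and $0$ otherwise.
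\end{proof}

We now face a Prouhet--Tarry--Escott problem, with $r$ unknowns but far fewer than $r$ useful power sums. (A different link between that problem and trees appears in~\cite{AMZ1}.) Two lemmas will make up for the shortage. The first uses a modulus-amplifying polynomial, a device from complexity theory; see~\cite{BT}.

\begin{lemma}\label{lem:real}
Let $\ell\equiv-1\pmod m$ be a prime, and let $k$ be a positive integer with $\ell^k>r$. Suppose that $x_1,\dots,x_r,x_1',\dots,x_r'\in\ZZ[\zeta]$ satisfy $\sum_i x_i^s=\sum_i (x_i')^s$ for all $s\le k^2\ell^3$. If all $x_i$ are real and all conjugates of all $x_i'$ have modulus less than $\ell/2$, then all $x_i'$ are real.
\end{lemma}

\begin{proof}
Every $x\in\ZZ[\zeta]$ satisfies $x^\ell\equiv\bar x$ and $x^{\ell^2}\equiv x$ modulo $\ell$. Let $\mathfrak l$ be a prime ideal above $\ell$. Modulo $\mathfrak l$, the value of $\psi(x):=(x^\ell-x)^{\ell^2-1}$ is $0$ if $x\equiv\bar x$ and $1$ otherwise. The polynomial $1-(1-\psi^k)^k$ takes the same value, $0$ or $1$, modulo $\mathfrak l^k$, and its degree is at most $k^2\ell^3$.

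Summing it over both lists shows that the number of $i$ with $x_i'\not\equiv\overline{x_i'}\bmod\mathfrak l$ lies in $\mathfrak l^k\cap\ZZ$. Since $\ell$ is unramified, this ideal is $\ell^k\ZZ$, so the number is zero. This holds for every $\mathfrak l$, and thus $(x_i'-\overline{x_i'})/\ell$ is an algebraic integer. All its conjugates have modulus less than $1$, so it vanishes.
\end{proof}

The second is the familiar rapid growth of Chebyshev polynomials. We use it in the way that Borwein, Erd\'elyi, and K\'os~\cite{BEK} did to bound the multiplicity of a zero at~$1$.

\begin{lemma}\label{lem:cheb}
Let $\gamma>0$ and $D\ge1$. Let $X\subset\RR$ be a nonempty set of diameter at most $D\gamma$ whose points are at least $\gamma$ apart, and let $y:=\max X$. For each $K\geq1$ there is a real polynomial $Q$ of degree $K$ with $|Q|\le1$ on $X\setminus\{y\}$ and $Q(y)\ge\frac12\,2^{K/\sqrt D}$.
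\end{lemma}

\begin{proof}
The increasing affine map from $[y-\gamma-D\gamma,\,y-\gamma]$ onto $[-1,1]$ sends $y$ to $1+2/D$. Compose it with the $K$th Chebyshev polynomial, whose value at $1+2/D$ is at least $\frac12(1+2/\sqrt D)^K$.
\end{proof}

\section{Tagged Bouquets}\label{sec:tags}

The tags come from the following lemma. Its proof uses the triangle relation of Orellana and Scott~\cite{OS}; over $\QQ$ it also follows from the dimension formula in~\cite{GOT}. Let $W_n$ be the additive group generated by the differences $U_Y-U_{Y'}$, where $Y$ and $Y'$ are trees of size~$n$.

\begin{lemma}\label{lem:forests}
If two forests $F$ and $F'$ on $n$ vertices have the same number of components, then $U_F-U_{F'}\in W_n$.
\end{lemma}

\begin{proof}
We use induction on the number of components, the case of one component being the definition. If $x,y,v$ lie in three different components of a forest $F_0$, then expanding over the subsets of the added edges gives
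\[
U_{F_0+xv}-U_{F_0+yv} \ = \ U_{F_0+xy+xv}-U_{F_0+xy+yv}\, .
\]
The forests on the right have fewer components than those on the left. So moving a leaf $v$ to another component does not change $U_F$ modulo $W_n$. By such moves, shrink all components but the first to single vertices. Then shrink the first to a single vertex while growing a path from the second. This takes $F$ and $F'$ to isomorphic forests.
\end{proof}

By Linnik's theorem~\cite{Linnik}, there is a positive integer $L$ such that for every $n\ge2$ some prime $\ell\le n^L$ satisfies $\ell\equiv-1\pmod n$. We fix
\[
k:=300L,\qquad j:=4k,\qquad \theta:=\frac{a_2^2}{a_1a_3}=1-\frac q{(1+q)^2},\qquad w:=(a_1a_3)^k(1-\theta).
\]
All implied constants below depend only on $k$. To \emph{attach} a rooted forest to a rooted tree means to add its components as new branches.

\begin{lemma}\label{lem:tags}
For $0\le h<k$ there are rooted forests $F_h^+$ and $F_h^-$ of equal size with the following property. Replacing an attached copy of $F_h^-$ by $F_h^+$ leaves $\pi_1,\dots,\pi_{j-1}$ unchanged and adds $w\theta^h$ to~$\pi_j$.
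\end{lemma}

\begin{proof}
We have $U_{P_1}=a_1$, $U_{P_2}=a_2+a_1^2$, and $U_{P_3}=a_3+2a_1a_2+a_1^3$, so
\[
w\theta^h \ = \ \big(U_{P_1}U_{P_3}-U_{P_2}^2\big)\,(a_1a_3)^{k-1-h}a_2^{2h}.
\]
The monomial on the right is an integer combination of functions $U_F$ for forests $F$ on $j-4$ vertices. By Lemma~\ref{lem:forests}, we can write $w\theta^h=\sum_\nu(U_{Y_\nu}-U_{Y'_\nu})$ with trees of size $j$, which we root arbitrarily. Let $F_h^+$ consist of the $Y_\nu$ and the branches of the $Y_\nu'$. Let $F_h^-$ consist of the $Y'_\nu$ and the branches of the $Y_\nu$. The replacement changes the multiset of fringe subtrees only by exchanging each $Y_\nu'$ for $Y_\nu$. Now apply~\eqref{eq:log}.
\end{proof}

Let $d$ be large and $H:=\lceil d^{1/k}\rceil$. Choose a prime $m$ with $H^2\le m\le2H^2$, so that $j<m\le d^{1/100}$, and let $r:=\lfloor(d-1)/m\rfloor$. The real function $\theta(e^{i\phi})=1-1/(2+2\cos\phi)$ has a simple zero at $\phi=2\pi/3$. The $m$th roots of unity are only $O(H^{-2})$ apart, so we can choose a primitive one $\zeta$ with
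\[
\frac1{4H} \ \le \ \vartheta:=\theta(\zeta) \ \le \ \frac1{2H}\, .
\]
For $\bn=(n_0,\dots,n_{k-1})\in\{0,\dots,H-1\}^k$, put $\tau(\bn):=\sum_hn_h\vartheta^h$. By considering the first digit at which two vectors differ, we get
\begin{equation}\label{eq:spacing}
0\le\tau(\bn)\le2H\qquad\text{and}\qquad|\tau(\bn)-\tau(\bn')|\ge\tfrac12(4H)^{1-k}\quad\text{for }\bn\ne\bn'.
\end{equation}

Let $b:=\sum_h|F_h^+|$. Sort the isomorphism types of rooted trees of size $m-bH$ by their multisets of fringe subtrees of size at most $j$, and let $\mathcal Z$ be a largest class. There are $m^{O(1)}$ classes, so Otter's theorem gives
\begin{equation}\label{eq:count}
|\mathcal Z| \ \ge \ \alpha^{m-O(H)}.
\end{equation}
For $Z\in\mathcal Z$, form the rooted tree $B(Z,\bn)$ of size $m$ by attaching to $Z$, for each $h$, exactly $n_h$ copies of $F_h^+$ and $H-n_h$ copies of $F_h^-$. Fix distinct vectors $\bn_1,\dots,\bn_r$, which is possible because $r\le H^k$. Finally, for $Z_1,\dots,Z_r\in\mathcal Z$, let $T(Z_1,\dots,Z_r)$ be the $m$-bouquet whose branches are the trees $B_i:=B(Z_i,\bn_i)$ and $d-1-rm$ single vertices.

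\begin{theorem}\label{thm:determined}
For large $d$, every tree $T=T(Z_1,\dots,Z_r)$ is determined.
\end{theorem}

\begin{proof}
Let $T'$ be a graph with $c_{T'}=c_T$. By Lemmas~\ref{lem:basic} and~\ref{lem:bouquet}, $T'$ is a tree and, rooted at a centroid, an $m$-bouquet. Let $B_1',\dots,B_r'$ be its branches of size $m$.

Put $B_0:=B(Z_1,\mathbf 0)$, $\Delta:=j!\,\Delta_{j,j}(\zeta)$, and $\omega:=\Delta\,w(\zeta)$. Both $\Delta$ and $\omega$ are nonzero elements of $\ZZ[\zeta]$. For $1\le l\le j$ and any rooted tree $B$ of size $m$, define
\[
x_l(B) \ := \ \bar\omega\,\Delta\cdot\big(\pi_l(B)-\pi_l(B_0)\big)(\zeta).
\]
By~\eqref{eq:log}, $j!\,\Delta_{j,j}\,\pi_l(B)$ is a sum of fewer than $m$ polynomials from a fixed finite subset of $\ZZ[q]$. So $x_l(B)\in\ZZ[\zeta]$, and all its conjugates are $O(m)$. By the definition of $\mathcal Z$ and Lemma~\ref{lem:tags},
\begin{equation}\label{eq:tagvalues}
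x_l(B_i)=0\quad\text{for }l<j,\qquad x_j(B_i)=|\omega|^2\,\tau(\bn_i).
\end{equation}

\smallskip
\emph{Step 1: the tags of $T'$ are real.}
Let $1\le l\le j$, and assume that $x_{l'}(B_i')=0$ for all $i$ and all $l'<l$. By Lemma~\ref{lem:series}(1), each $B$ among the $B_i$ and $B_i'$ satisfies
\begin{equation}\label{eq:firstterm}
u_B-u_{B_0} \ = \ -\frac{x_l(B)}{m\,\bar\omega\,\Delta}\;t^l+O(t^{l+1}).
\end{equation}
Comparing coefficients of $t^{ls}$ in Lemma~\ref{lem:powersums}, with $u_0=u_{B_0}$, gives
\begin{equation}\label{eq:moments}
\sum_ix_l(B_i)^s \ = \ \sum_ix_l(B_i')^s\qquad\text{for }0\le s\le d^{3/4}.
\end{equation}
Choose a prime $\ell\equiv-1\pmod{m^2}$ with $\ell\le m^{2L}$. Then $\ell\ge m^2-1$, $\ell^k>r$, and $k^2\ell^3=O(d^{12L/k})=O(d^{1/25})$. So Lemma~\ref{lem:real} shows that all $x_l(B_i')$ are real. If $l<j$, they all vanish, by~\eqref{eq:tagvalues} and the case $s=2$ of~\eqref{eq:moments}. By induction, \eqref{eq:firstterm} and~\eqref{eq:moments} hold for $l=j$, and the numbers $y_i:=x_j(B_i)$ and $y_i':=x_j(B_i')$ are real.

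\smallskip
\emph{Step 2: the tags agree.}
By~\eqref{eq:spacing} and~\eqref{eq:tagvalues}, the $y_i$ are distinct, and Lemma~\ref{lem:cheb} applies to every nonempty $X\subseteq\{y_1,\dots,y_r\}$ with $D=(4H)^k=O(d)$. For $K:=\lfloor d^{2/3}\rfloor$ and $y:=\max X$, it provides a real polynomial $Q$ of degree $K$ with
\begin{equation}\label{eq:peak}
|Q|\le1\ \text{ on }X\setminus\{y\}\qquad\text{and}\qquad Q(y)\ge\exp(d^{1/7}).
\end{equation}
Suppose the multisets $\{y_i\}$ and $\{y_i'\}$ differ. Cancelling common elements leaves a nonempty set $X$ and a multiset $X'$ disjoint from it, with equal power sums up to degree $2K+2$. For $x\in X'$, the difference $x-y$ is a nonzero element of $\ZZ[\zeta]$ whose conjugates have modulus at most $m^2$. Hence $|x-y|\ge m^{-2m}$, and
\begin{align*}
Q(y)^2 \ \le \ \sum_{x\in X}Q(x)^2 \ = \ \sum_{x\in X'}Q(x)^2 \ &\le \ m^{4m}\sum_{x\in X'}(x-y)^2Q(x)^2\\
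&= \ m^{4m}\sum_{x\in X}(x-y)^2Q(x)^2 \ \le \ r\,m^{4m+4}.
\end{align*}
Since $m\le d^{1/100}$, this contradicts~\eqref{eq:peak}. After renumbering the $B_i'$, we thus have $y_i'=y_i$ for all~$i$.

\smallskip
\emph{Step 3: the branches agree.}
Suppose $B_i\not\cong B_i'$ for some $i$. Let $e$ be the smallest order of any $u_{B_i}-u_{B_i'}$, and let $\delta_i$ be the coefficient of $t^e$ in this difference. By Lemma~\ref{lem:series}(2), we have $e\le3m^3$, and $\big|\log|\delta_i|\big|=O(m^3)$ whenever $\delta_i\ne0$. By~\eqref{eq:firstterm}, the coefficient of $t^{js+e}$ in
\[
\sum_i\Big((u_{B_i}-u_{B_0})^{s+1}-(u_{B_i'}-u_{B_0})^{s+1}\Big)
\]
equals $(s+1)(-m\bar\omega\Delta)^{-s}\sum_i\delta_iy_i^s$. For $0\le s\le K$ we have $js+e<M$, so this vanishes by Lemma~\ref{lem:powersums}. Now take $X:=\{y_i:\delta_i\ne0\}$ in~\eqref{eq:peak}. From $\sum_i\delta_iQ(y_i)=0$ we get $Q(y)\le r\exp(O(m^3))$, again a contradiction.

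\smallskip
Therefore $\prod_ig_{B_i}$, of degree $rm\ge d-m$, divides $f_T-f_{T'}$. By Lemma~\ref{lem:bouquet} this difference has degree less than $d-d^{0.9}$, so it is zero. Lemma~\ref{lem:irreducible} gives $T'\cong T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
An isomorphism $T(Z_1,\dots,Z_r)\to T(Z_1',\dots,Z_r')$ preserves the root, which is the only vertex of degree greater than $m$. By~\eqref{eq:tagvalues} it maps $B(Z_i,\bn_i)$ to $B(Z_i',\bn_i)$. Cancelling the attached forests from the two multisets of branches gives $Z_i=Z_i'$. So, by Theorem~\ref{thm:determined} and~\eqref{eq:count}, the number of determined trees is at least
\[
|\mathcal Z|^r \ \ge \ \alpha^{rm-O(rH)} \ = \ \alpha^{d-O(d^{1-1/k})},
\]
and we may take $\varepsilon=1/(2k)$.
\end{proof}

\section{Open Questions}

Both theorems suggest further problems.
\begin{enumerate}
\item For fixed real $q\in[0,1]$, are the absolute values of the coefficients of $\widetilde\chi^\bone_G(q,x)$ log-concave?
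\item Is every $m$-bouquet determined when $d$ is large? The tags were needed only to exclude accidental solutions of the congruences in Lemma~\ref{lem:powersums}.
\item Is a positive proportion of all trees determined? This calls for a substitute for Lemma~\ref{lem:bouquet} when the branches at a centroid have size comparable to~$d$.
\end{enumerate}

\section*{AI disclosure}

This paper was produced by an AI model. No proof relies on a computer calculation.

\end{document}
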